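\documentclass[twocolumn,nofootinbib,amsmath,amssymb,a4paper]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\vtstd}{V^*_{ts}V^{\phantom{*}}_{td}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}

\begin{document}

\title{Minimal Flavor Violation without a Spurion Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimal Flavor Violation suppresses flavor changing neutral currents if
Wilson coefficients have an expansion in spurions with coefficients of
order one. With no such assumption it constrains nothing. We determine
what it implies when only $k$ derivatives with respect to the spurions
are bounded. For any compact flavor group and any operator we find the
largest value of every amplitude, up to a factor that is bounded
uniformly in the spurions. With one higgs doublet, one derivative gives
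the usual suppression of $K\to\pi\nu\bar\nu$, and two are necessary and
sufficient to bring the bounds from meson mixing down to order 10~TeV.
We also find the thresholds for large $\tan\beta$, for leptons and for
Grand-Unified theories.
\end{abstract}

\maketitle

\section{Introduction}
A four-quark operator with a generic coefficient spoils
$K^0$-$\bar K^0$ mixing unless it is suppressed by a scale $\Lambda$ of
$10^4$ to $10^5$~TeV\cite{INP}. New physics that stabilizes the
electroweak scale is far lighter, so its flavor structure cannot be
generic. Minimal Flavor Violation (MFV)\cite{CG,DGIS} supplies a
structure by allowing no flavor breaking other than the Yukawa
matrices. The central claim of Grinstein's review\cite{Grinstein} is
that new operators then carry the CKM factors of the standard model
(SM), which lowers $\Lambda$ to a few TeV. It is derived there from the
leading term of an expansion in the Yukawa spurions.

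Two kinds of results go beyond the leading term. The first resums the
large couplings $y_t$ and $y_b$, and takes the coefficients of the
remaining expansion to be of order one\cite{FM,CNS,GMFV}. The CKM
suppression survives. The second is the saturation theorem of Grinstein
and collaborators\cite{GLMQ1,GLMQ2}: for generic spurions, polynomials
with arbitrary coefficients reproduce every operator allowed by the
unbroken subgroup. For quarks this subgroup is baryon number, so MFV by
itself imposes no constraint on flavor. Its content lies in a condition
on the size of the coefficients, and the saturation theorem does not
say how strong that condition must be.

We answer this question. We assume no expansion, only that the first
$k$ derivatives of the Wilson coefficients with respect to the spurions
are bounded. This is a condition against fine tuning in the spirit of
Ref.~\cite{BG}. We obtain matching upper and lower bounds on the
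largest possible value of any amplitude. The saturation theorem and the
usual power counting are the two ends of the resulting formula. In
between, the conclusions of Ref.~\cite{Grinstein} considered below hold
for small $k$, and we find the least $k$ for each.

We do not argue that MFV is necessary. Smaller symmetries can protect
TeV physics\cite{U2,MFP}, and our general result applies to them as
well.

\section{MFV}
Let a compact Lie group $G$ act orthogonally on a finite dimensional
real space $W$ of spurions, whose physical value is $S$. For quarks
$G=U(3)^3$ and $S=(Y_U,Y_D)$, with
\beq
Y_U\to V_q Y_U V_u^\dagger,\qquad Y_D\to V_q Y_D V_d^\dagger .
\eeq
Baryon number is conserved and CP is not imposed. The coefficients of
an operator form a tensor in a unitary representation $R$. MFV says
that this tensor is the value at $S$ of a {\it covariant}, a function
with $C(gZ)=gC(Z)$.

The norm of a tensor is the root of the sum of its squared moduli. Fix
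an open ball $B\subset W$, centered at the origin and containing $S$.
For $k\ge1$ we call a covariant {\it $k$-natural} if it has $k$
continuous derivatives and, throughout $B$,
\beq
\label{natural}
|D^jC(Z)[X_1,\dots,X_j]|\le|X_1|\cdots|X_j|,\quad 0\le j\le k .
\eeq
An amplitude is a linear function $\phi$ on $R$, and we want
\beq
M_k(\phi)=\sup\{|\phi(C(S))| : C\ \text{is $k$-natural}\}.
\eeq
The allowed values of $C(S)$ form a convex set, so $M_k$ determines its
closure, including all correlations among amplitudes. We write
$a\lesssim b$ if $a/b$ is bounded by a constant independent of $S$, and
$a\asymp b$ if also $b\lesssim a$.

We begin with the example of Ref.~\cite{Grinstein}, the operator
$(\bar q_LC\gamma_\mu q_L)(\bar\nu_L\gamma^\mu\nu_L)$, and take $k=1$.
Let $H$ be a subgroup of $G$, and split $S=P+X$, where $P$ is the
orthogonal projection of $S$ on the vectors fixed by $H$. Then $C(P)$
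is invariant under $H$, so the non-invariant part of $C(S)$ has norm at
most $|X|$.

Use this twice, in the basis where $Y_U$ is diagonal. For the $U(2)$
acting on $(q_1,q_2)$, $|X|$ is the norm $\epsilon_2$ of the first two
rows of $(Y_U,Y_D)$. For the $U(1)$ acting on $q_1$, it is the norm
$\epsilon_1$ of the first row. Hence
$C(S)=a+b\,\Pi_3+c'+c''$, where $\Pi_3$ projects on $q_3$,
$|b|\le\sqrt{3/2}$, $|c'|\le\epsilon_2$ and $|c''|\le\epsilon_1$, and
$c'$ lies in the span of the matrices $E_{11}-E_{22}$, $E_{23}$ and
$E_{32}$. On this span the amplitude
$C_{sd}=\sum V^*_{is}C_{ij}V_{jd}$ has squared norm
\beq
\tfrac12|V^*_{us}V_{ud}-V^*_{cs}V_{cd}|^2
+|V_{cs}V_{td}|^2+|V_{ts}V_{cd}|^2 ,\nonumber
\eeq
which is about $(0.31)^2$. Therefore
\beq
\label{example}
|C_{sd}-b\,\vtstd|\le0.31\,\epsilon_2+\epsilon_1\approx1.1\times10^{-3}.
\eeq
We used $\epsilon_2\approx3.2\times10^{-3}$ and
$\epsilon_1\approx8\times10^{-5}$, from the couplings at
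1~TeV\cite{AM}. One bounded derivative thus keeps $|C_{sd}|$ within a
factor of about four of $|\vtstd|$.

The general result replaces these two subgroups by a chain of closed
subgroups, $G=H_0\supset H_1\supset\dots\supset H_m$. Split
$S=P_i+X_i$ with respect to each $H_i$, and put $r_0=1$ and
$r_{i+1}=|X_i|$. Define
\beq
\label{N}
N_k(\phi)=\max_{0\le i\le m}\ \max_{0\le j<k}\ r_i^{k-j}
\sup_p|\phi(p(X_i))| ,
\eeq
where $p:W\to R$ runs over the $H_i$-covariant homogeneous polynomials
of degree $j$ with $|p(X)|\le|X|^j$. Computing $N_k$ is a finite
problem in linear algebra. We will prove three statements.
\begin{enumerate}
\item {\it For every chain,}
\beq
\label{upper}
M_k(\phi)\le3(m+1)N_k(\phi)+|\phi|\,r_{m+1}^k/k!\,.
\eeq
\item {\it For every $S\in B$ there is a chain, of bounded length and
with $r_{m+1}=0$, such that}
\beq
\label{main}
M_k(\phi)\asymp N_k(\phi)\quad\text{\it for all }\phi .
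\eeq
{\it The constants depend only on $G$, $W$, $R$, $B$ and $k$.}
\item {\it A tensor $c$ is a limit of values at $S$ of 1-natural
covariants if and only if $|c|\le1$ and}
\beq
\label{exact}
|gc-c|\le|gS-S|\quad\text{\it for all }g\in G .
\eeq
\end{enumerate}
Equation~\eqref{main} is our main result. Since $H_m$ fixes $S$, the
term $i=m$, $j=0$ shows that every tensor invariant under the unbroken
group occurs. This is the saturation theorem, now for all $S$ and with
a size, $r_m^k$. The terms with $r_i$ of order one give the usual power
counting. Equation~\eqref{exact} has no undetermined constants. It says
that coefficients which break no flavor transformation more than the
Yukawa matrices do are of the MFV type with $k=1$, whatever their
origin.

For quarks, take the Wolfenstein form of $V$ with fixed $A$, $\rho$ and
$\eta$, where $A\eta\ne0$, and let $\lambda\to0$ with
\beq
\label{scaling}
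\begin{aligned}
(y_t,y_c,y_u)&\asymp(1,\lambda^4,\lambda^8),\\
(y_b,y_s,y_d)&\asymp(\lambda^3,\lambda^5,\lambda^7).
\end{aligned}
\eeq
At $\lambda=0.22$ this reproduces the couplings within a factor of
about two. Take $Y_U$ diagonal and rotate $d_R$ so that $Y_D$ is upper
triangular. To leading order in each entry,
\beq
\label{tri}
Y_D\approx\begin{pmatrix}y_d&y_sV_{us}&y_bV_{ub}\\
0&y_s&y_bV_{cb}\\0&0&y_b\end{pmatrix}
\asymp\begin{pmatrix}\lambda^7&\lambda^6&\lambda^6\\
0&\lambda^5&\lambda^5\\0&0&\lambda^3\end{pmatrix}.
\eeq
Draw a graph whose vertices are the nine fields $q_i,u_i,d_i$ and whose
edges are the nine nonzero Yukawa entries. For a component of the
coefficient tensor in this basis, and an operator of any dimension,
Eq.~\eqref{main} becomes the following rule.\footnote{The rule refers
to the tensor before any symmetrization over identical fields.
Symmetrization does not affect the entries of Table~\ref{tab}. Nor does
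hermiticity, because the hermitian and antihermitian parts of a
covariant are covariants.}

{\it Join the barred fields in pairs to the unbarred ones by paths in
the graph. List the Yukawa entries along the paths, with multiplicity,
and multiply only the $k$ smallest (all of them, if there are fewer).
$M_k$ is of the order of the largest product so obtained.}

Table~\ref{tab} gives the results for mass eigenstates, with
$M_k\asymp\lambda^{\nu_k}$. The exponents are exact. We have not
computed the constants in \eqref{main}, so the scales that follow are
order of magnitude estimates. Setting the constants to one, an operator
bounded by $\Lambda_0$ at unit coefficient probes
$\Lambda_0\lambda^{\nu_k/2}$. The largest such scale in the table is
about $2\times10^3$~TeV for $k=1$, $20$~TeV for $k=2$, and $10$~TeV for
all $k\ge3$. So two derivatives protect meson mixing about as well as
the full expansion, and one does not.

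\begin{table}
\caption{\label{tab}The largest $k$-natural coefficient is
$\asymp\lambda^{\nu_k}$. The column $\nu_\infty$ is the usual MFV
counting. $\Lambda_0$ is the strongest bound for unit coefficient in
Ref.~\cite{INP}, used here as a benchmark.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Quark fields&$\nu_1$&$\nu_2$&$\nu_3$&$\nu_4$&$\nu_\infty$&$\Lambda_0$ (TeV)\\
\hline
$\bar s_L\gamma_\mu d_L$&5&5&5&5&5&\\
$\bar s_Rd_L$&6&10&10&10&10&\\
$(\bar s_L\gamma_\mu d_L)^2$&6&10&10&10&10&$1.6\times10^4$\\
$(\bar s_Rd_L)(\bar s_Ld_R)$&7&13&18&22&22&$3.2\times10^5$\\
$(\bar s_R\gamma_\mu d_R)^2$&7&14&20&26&34&\\
$(\bar c_L\gamma_\mu u_L)^2$&6&12&17&22&22&$2.9\times10^3$\\
$(\bar c_Ru_L)(\bar c_Lu_R)$&8&14&20&25&34&$1.5\times10^4$\\
$(\bar b_L\gamma_\mu d_L)^2$&6&6&6&6&6&$9.3\times10^2$\\
$(\bar b_Rd_L)(\bar b_Ld_R)$&7&13&16&16&16&$3.6\times10^3$\\
$(\bar b_L\gamma_\mu s_L)^2$&4&4&4&4&4&$1.1\times10^2$\\
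$(\bar b_Rs_L)(\bar b_Ls_R)$&5&10&12&12&12&$3.7\times10^2$
\end{tabular}
\end{ruledtabular}
\end{table}

The covariants that reach these bounds can be simple. Let $\mu$ be a
constant equal to the physical $y_c$, and let
$\Theta=(1+Y_UY_U^\dagger/\mu^2)^{-1}$. Then
$\mu^k\,\Theta\otimes\Theta$ is $k$-natural up to a constant factor,
although its spurion expansion diverges at $S$. It contributes about
$y_c^k(V^*_{cs}V_{cd})^2/4$ to $(\bar s_L\gamma_\mu d_L)^2$. For $k=2$
this has the form of the charm box of the SM.

\subsection{Derivation of the general bounds}
{\it Upper bound.} Let $T_i$ be the Taylor polynomial of $C$ of degree
$k-1$ about $P_i$. It is $H_i$-covariant, because $H_i$ fixes $P_i$.
Write
\beq
C=T_0+\sum_{i=1}^m(T_i-T_{i-1})+(C-T_m)
\eeq
and evaluate at $S$. The last term is at most $r_{m+1}^k/k!$. Expanded
about $P_i$, the part of $T_i-T_{i-1}$ of degree $j$ is
\beq
\frac1{j!}\,D^j(C-T_{i-1})(P_i)[X,\dots,X].
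\eeq
It is $H_i$-covariant, since $H_i\subset H_{i-1}$. The vector
$P_i-P_{i-1}$ is a projection of $X_{i-1}$, so its length is at most
$r_i$. By Taylor's theorem this part therefore has norm at most
$r_i^{k-j}/j!$. The same holds for $T_0$, with $r_0=1$. Since
$\sum1/j!<3$, Eq.~\eqref{upper} follows.

{\it Lower bound.} Call the step $H_{i-1}\supset H_i$ {\it regular} if
there is a smooth $H_{i-1}$-equivariant map $\psi$, from an invariant
open set of $W$ to $H_{i-1}/H_i$, that equals the identity coset on a
compact set $\mathcal K$ containing $X_{i-1}/r_i$. Such a map is a
smooth gauge fixing of $H_{i-1}$ down to $H_i$.

We claim that if the first $i$ steps are regular, and $p$ is as in
\eqref{N} but of any fixed degree $j$, then
\beq
\label{lower}
M_k(\phi)\gtrsim r_i^{k-j}|\phi(p(X_i))| .
\eeq
The constant depends on $S$ only through the maps $\psi$ and the sets
$\mathcal K$. For $i=0$ a multiple of $p(Z-P_0)$ proves the claim, so
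let $i\ge1$.

At a regular step choose a smooth invariant cutoff $\chi$, equal to one
on $\mathcal K$ and compactly supported in the domain of $\psi$. For a
smooth $H_i$-covariant $f$ define
\beq
(Ef)(x)=\chi(x)\,h\,f(h^{-1}x),\qquad \psi(x)=hH_i .
\eeq
This does not depend on the representative $h$. It is
$H_{i-1}$-covariant and equals $f$ on $\mathcal K$. The support of
$\chi$ is covered by finitely many patches on which $h$ can be chosen
smoothly. So the derivatives of $Ef$ of orders $0$ to $k$ are bounded
by a constant times the largest of those of $f$.

Say that $f$ is {\it tame at stage $i$} if it is $H_i$-covariant and
$|D^lf|\lesssim r_i^{k-l}$ on $W$ for $0\le l\le k$. Given such an $f$,
put
\beq
\begin{aligned}
\tilde f(x)&=f(P_{i-1}+r_ix),\\
f'(Z)&=(E\tilde f)\big((Z-P_{i-1})/r_i\big).
\end{aligned}
\eeq
The function $\tilde f$ is $H_i$-covariant, and its derivatives of
orders $0$ to $k$ are $\lesssim r_i^k$. Thus $f'$ is
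$H_{i-1}$-covariant, with
$|D^lf'|\lesssim r_i^{k-l}\lesssim r_{i-1}^{k-l}$. So $f'$ is tame at
stage $i-1$, and $f'(S)=f(S)$.

Now start from
\beq
f(Z)=r_i^k\,(\beta p)\big((Z-P_i)/r_i\big),
\eeq
where $\beta$ is a smooth radial cutoff equal to one on the unit ball.
This is tame at stage $i$, and $f(S)=r_i^{k-j}p(X_i)$ because
$|X_i|\le r_i$. After $i$ steps we have a $G$-covariant with the same
value at $S$ that is $k$-natural up to a constant factor. This proves
\eqref{lower}.

This covariant and its first $k$ derivatives can be approximated
uniformly on $B$ by a polynomial, which may be averaged over $G$. The
bound therefore holds even if only polynomial covariants are admitted,
as in Refs.~\cite{GLMQ1,GLMQ2}.

{\it Existence of the chain.} We iterate the tubular neighborhood
theorem\cite{Bredon}, a standard device for singular group actions
(see, e.g., Ref.~\cite{Ramacher}). For a closed subgroup $H$, consider
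the unit sphere in the orthogonal complement of the vectors fixed by
$H$. Each point $z$ on it has a stabilizer $H_z\ne H$. On a tube around
the orbit $Hz$, the nearest-point map to $Hz\cong H/H_z$ is smooth and
equivariant. Cover the sphere by finitely many smaller, closed tubes.

Given $H=H_{i-1}$, stop if $X_{i-1}=0$. Otherwise $X_{i-1}/r_i$ lies in
one of the closed tubes, and we let $H_i$ be the stabilizer of the
nearest point on the central orbit. This step is regular, with
$\mathcal K$ the fiber of the closed tube over that point. Up to
conjugation, which changes no constants, each step has finitely many
outcomes. A strictly decreasing chain of compact Lie groups is finite,
since each step lowers the dimension or, at equal dimension, the number
of components. By K\"onig's lemma the whole tree of outcomes is finite.
The length and the constants are therefore uniform in $S$, and
\eqref{upper} and \eqref{lower} give \eqref{main}.

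{\it One derivative.} Equation~\eqref{exact} is necessary because
$gC(S)=C(gS)$. Conversely, it makes $gS\mapsto gc$ a well defined
1-Lipschitz map on the orbit of $S$. Kirszbraun's
theorem\cite{Kirszbraun} states that a 1-Lipschitz map from a subset of
one Euclidean space to another has a 1-Lipschitz extension to the whole
space. Compose the extension with the projection on the unit ball of
$R$, and average over $G$. The result is a 1-Lipschitz covariant,
bounded by one, with value $c$ at $S$. Convolution with a narrow radial
kernel makes it smooth and changes this value arbitrarily little.
Equivariant forms of Kirszbraun's theorem are known\cite{GK,CSS}; we
claim only the application.

\subsection{Derivation for quarks}
Choose phases so that all nonzero Yukawa entries but $(Y_D)_{13}$ are
positive, and switch them on in eight steps:
\beq
y_t;\ \ y_b;\ \ y_c;\ \ y_bV_{cb};\ \ y_s;\ \
y_sV_{us},\,y_bV_{ub};\ \ y_d;\ \ y_u .\nonumber
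\eeq
Let $H_i$ be the stabilizer of the entries that are on after step $i$.
Chains of this kind were introduced by Feldmann, Jung and
Mannel\cite{FJM}. The entries that are on form $P_i$, and the rest form
$X_i$. So $r_i\asymp\lambda^\sigma$, with $\sigma=0,3,4,5,5,6,7,8$ for
$i=1,\dots,8$, and $r_9=0$.

All steps are regular, uniformly as $\lambda\to0$. In steps 1 and 3,
$\psi$ is the rank one matrix formed from the leading unit singular
vectors of $Y_U$ and of its upper $2\times2$ block, respectively. In
steps 2 and 5 it is the direction of the third row of $Y_D$ and of
$((Y_D)_{21},(Y_D)_{22})$, respectively. In the other steps it is the
phase of the first entry switched on. In units of $r_i$, the relevant
singular value gap or modulus stays bounded away from zero.

Under $H_i$ the nine dimensional flavor space splits into {\it blocks}.
A vertex touched by an edge that is on is a block by itself. The
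untouched vertices of each species form one block. The group $H_i$ has
one unitary factor for each untouched block, and one $U(1)$ for each
connected cluster of edges that are on.

Regard $\hat X=X_i/r_i$ as a matrix on flavor space. A {\it word} is a
product of factors $\hat X$, $\hat X^\dagger$, block projectors, and
matrix units within a cluster. Invariant tensors of unitary groups are
spanned by products of Kronecker deltas\cite{Weyl}. So for an operator
with $n$ quark bilinears, each $p(X_i/r_i)$ is a bounded combination of
tensor products of $n$ words, with indices permuted, times traces of
words. The traces are bounded. For the component with barred fields
$a_1,\dots,a_n$ and unbarred fields $b_1,\dots,b_n$, in any basis,
Eqs.~\eqref{upper} and \eqref{lower} then give
\beq
\label{pairing}
M_k\asymp\max_\sigma\ \lambda^{k\sigma}\max_\pi
\prod_{l=1}^n\Gamma_\sigma(a_l,b_{\pi(l)}).
\eeq
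Here $\pi$ is a permutation, and $\Gamma_\sigma(a,b)$ is the largest
$|\me awb|$ among words $w$ of at most some fixed, sufficiently large
length. We have dropped the stages $i=0$ and $i=4$, whose words are
bounded combinations of those of the next stage. The remaining stages
are labeled by $\sigma\in\{0,3,4,5,6,7,8\}$, and at each of them
$|\hat X|\lesssim\lambda$.

{\it The rule.} Give an edge of size $\lambda^l$ the length
$(l-\sigma)_+=\max(l-\sigma,0)$, and let $\dist_\sigma$ be the distance
in the graph. Each entry of a word is a sum over walks, so
$\Gamma_\sigma(a,b)\lesssim\lambda^{\dist_\sigma(a,b)}$ for vertices
$a,b$.

To see that this is attained, take the word that follows a shortest
path block by block. For $\sigma\ge5$ all blocks are single vertices,
and the entry is a single monomial. For $\sigma\le4$ a cancellation
would need a second shortest path through the same blocks. The graph
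has one cycle, and the only tie on it is between $q_1d_2q_2$ and
$q_1d_3q_2$. For $\sigma=3,4$ these pass through different blocks. For
$\sigma=0$ they add up to
$(Y_DY_D^\dagger)_{12}\approx y_s^2V_{us}+y_b^2V_{ub}V^*_{cb}$, which is
$\asymp\lambda^{11}$ because $\eta\ne0$. Hence
$\Gamma_\sigma(a,b)\asymp\lambda^{\dist_\sigma(a,b)}$.

Let a system of paths have exponents $l_1\ge l_2\ge\cdots$, padded with
zeros. Then
\beq
\min_\sigma\Big[k\sigma+\sum_j(l_j-\sigma)_+\Big]=l_1+\dots+l_k ,
\eeq
with the minimum at $\sigma=l_k$. This proves the rule. It gives the
charm entries of Table~\ref{tab} directly. For instance, the exponents
for $(\bar c_Ru_L)(\bar c_Lu_R)$ are $8,6,6,5,5,4$.

{\it Left handed down quarks.} For mass eigenstates $a\ne b$,
unitarity gives
\beq
\label{LL}
\me{a_L}w{b_L}=\sum_{i,j}V^*_{ia}\,(w_{ij}-w_{11}\delta_{ij})\,V_{jb}.
\eeq
The off-diagonal $w_{ij}$ are bounded by distances, and
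$w_{33}-w_{11}\lesssim1$. For $\sigma\le3$ the vertices $q_1,q_2$ form
a block, so only nontrivial closed walks contribute to $w_{22}-w_{11}$.
The shortest is $q_2u_2q_2$. The first four rows below give these
powers of $\lambda$. The last three give the resulting bounds
$\Gamma_\sigma(a_L,b_L)\lesssim\lambda^{\gamma_\sigma(a,b)}$:
\beq
\label{gamma}
\begin{array}{c|ccccc}
\sigma&0&3&4&5&\ge6\\ \hline
w_{12},\,w_{21}&11&5&3&1&0\\
w_{13},\,w_{31}&9&3&2&1&0\\
w_{23},\,w_{32}&8&2&1&0&0\\
w_{22}-w_{11}&8&2&0&0&0\\ \hline
\gamma_\sigma(s,d)&5&3&1&1&0\\
\gamma_\sigma(b,d)&3&3&2&1&0\\
\gamma_\sigma(b,s)&2&2&1&0&0
\end{array}
\eeq
All are attained. For $\sigma\ge4$ each $q_i$ is a block, so projectors
isolate any one term of \eqref{LL}. For $\sigma\le3$ use the word
$\Pi_3$, except for $\gamma_3(s,d)$, where the word is
$\hat X_U\hat X_U^\dagger$.

{\it Right handed down quarks.} Let $r$ be the scale $r_i$ of the
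stage. For any down-type field $b$ of flavor other than $a$ we claim
\beq
\label{RH}
\Gamma_\sigma(b,a_R)\asymp\min(1,y_a/r)\,\Gamma_\sigma(b,a_L).
\eeq
Consider the covariant $\Omega=f((Y_D+Y_D^\dagger)/r)$ on flavor space,
where
\beq
f(t)=\frac t{\sqrt{1+t^2}}
=\frac2\pi\int_0^\infty\!ds\ \mathrm{Re}\,\frac1{t-i\sqrt{1+s^2}}\,.
\nonumber
\eeq
Differentiating the resolvents gives $|D^j\Omega|\lesssim r^{-j}$. Its
Taylor expansion about $P_i$ then shows that $\Omega$ is a bounded
combination of words, up to any desired power of $\lambda$. It
exchanges $a_L$ and $a_R$, with a factor
$f(y_a/r)\asymp\min(1,y_a/r)$. This proves the lower bound in
\eqref{RH}, and also the upper bound when $y_a\gtrsim r$.

For the remaining upper bound, call generation $j$ heavy if $d_j$ is
touched, and let $Y_h$ be the square heavy block of $Y_D$. By
\eqref{tri}, $rY_h^{-1}$ is a bounded combination of matrix units
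within a cluster. Also, the light rows of $Y_D$ are $\lesssim r$ and
contain all of $X_D$. Let $v$ be a right handed down vector. Since
$Y_D$ is triangular, the heavy part of $v$ is $rY_h^{-1}$ times the
heavy part of $Y_Dv/r$. The vector $\hat Xv$ is the light part of
$Y_Dv/r$, less bounded multiples of matrix units acting on the heavy
part of $v$. The light projector is the identity minus the heavy one.
So every word acts on $v$ as $c+w'Y_D/r$, with $c$ a number and $w'$ a
bounded combination of words. Since $\langle b|a_R\rangle=0$, we get
$\me bw{a_R}=(y_a/r)\me b{w'}{a_L}$, which completes \eqref{RH}.

For an operator with $n$ barred down-type fields of flavor $a$ and $n$
unbarred ones of flavor $b\ne a$, Eq.~\eqref{pairing} now reads
\beq
\label{nu}
\nu_k=\min_\sigma\Big[k\sigma+n\gamma_\sigma(a,b)
+\sum_{\rm R}(l_{\rm R}-\sigma)_+\Big].
\eeq
The sum is over the right handed fields, with $l_{\rm R}=7,5,3$ for
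$d_R,s_R,b_R$. This gives the rest of Table~\ref{tab}. For
$(\bar s_Rd_L)(\bar s_Ld_R)$, for example,
\beq
\nu_k=\min(22,\,3k+12,\,4k+6,\,5k+4,\,6k+1,\,7k).\nonumber
\eeq
The last term comes from $\sigma=7$, where the whole tensor is
invariant. So for $k=1$ this coefficient can be of order $\lambda^7$
with any phase.

\subsection{Simple extensions}
With two higgs doublets and large $\tan\beta$ we may have
$y_b\asymp1$. Multiply $Y_D$ in \eqref{tri} by $\lambda^{-3}$. Then
{\it the largest coefficient of $(\bar s_L\gamma_\mu d_L)^n$ has its
usual size $\lambda^{5n}$ if and only if $k\ge2n$.} With one doublet,
Eq.~\eqref{nu} gives the threshold $k\ge n$. Large $\tan\beta$
therefore doubles the number of derivatives required.

For the upper bound use the chain $G\supset H_2\supset U(1)_{q_1}$,
with $H_2$ as above. Its scales are
$(r_1,r_2,r_3)\asymp(1,\lambda^2,\lambda^3)$. For $H_2$, and hence for
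$G$, the first four rows of \eqref{gamma} become $5,3,2,4$, and
\eqref{LL} gives $\lambda^5$ for each bilinear. For $U(1)_{q_1}$, a
polynomial of degree $j$ carries at most $j$ units of charge, and the
part of $\phi$ with such a charge is $\lesssim\lambda^{(n-j)_+}$. This
stage contributes at most
$\lambda^{2(k-j)}\lambda^{3j}\lambda^{(n-j)_+}\le\lambda^{2k+n}$. So
\eqref{upper} gives
\beq
M_k\lesssim\lambda^{5n}+\lambda^{2k+n}+\lambda^{3k}.
\eeq
For $k\ge2n$ the first term dominates, and it is attained by
$(Y_UY_U^\dagger)^{\otimes n}$.

For the converse, follow the first two regular steps by a third that
fixes the direction of $((Y_D)_{13},(Y_D)_{23})$, at scale $\lambda^2$.
The projector $\Pi$ on this direction is then invariant, and
$|\me s\Pi d|\approx|V_{td}/V_{cb}|\asymp\lambda$. Taking
$p=\Pi^{\otimes n}$ in \eqref{lower} gives $M_k\gtrsim\lambda^{2k+n}$,
which exceeds $\lambda^{5n}$ for $k<2n$.

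\section{Leptons: MLFV}
Minimal Lepton Flavor Violation (MLFV)\cite{MLFV} is tested through
ratios of rates. At leading order the amplitudes for $\mu\to e\gamma$,
$\tau\to e\gamma$ and $\tau\to\mu\gamma$ share one unknown coefficient,
which leaves two relations among them\cite{Grinstein,MLFV}. With
unrestricted coefficients none is left\cite{GLMQ2}. We find that one
relation follows from two derivatives, for any size of the neutrino
spurion, while the pair requires four.

\subsection{Minimal Field Content}
The group is $U(3)_L\times U(3)_E$, and the spurions transform as
$\lambda_e\to V_R\lambda_eV_L^\dagger$ and
$g_\nu\to V_L^*g_\nu V_L^\dagger$. Their values are
$\lambda_e=\mathrm{diag}(y_e,y_\mu,y_\tau)$ and
$g_\nu=U^*\mathrm{diag}(g_i)U^\dagger$, where $U$ is the PMNS matrix.
The coefficient $C$ of $\bar e_R\sigma^{\mu\nu}e_LF_{\mu\nu}$
transforms as $\lambda_e$.

Put $A_{\alpha\beta}=C_{\alpha\beta}/y_\alpha$ and
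$v^{\alpha\beta}_i=U_{\alpha i}U^*_{\beta i}$. Define
$w_{\mu e}=v_1^{\tau e}v_2^{\tau\mu}-v_2^{\tau e}v_1^{\tau\mu}$, and
cyclically in the three pairs $(\mu e,\tau e,\tau\mu)$. Then
{\it every $k$-natural coefficient with $k\ge2$ obeys}
\beq
\label{sumrule}
\Big|\sum w_{\alpha\beta}A_{\alpha\beta}\Big|
\le\delta_k\sum|w_{\alpha\beta}| ,
\eeq
where the sums are over the three pairs,
$\delta_2=|\lambda_e|\approx10^{-2}$, and $\delta_k=|\lambda_e|^2/2$
for $k\ge3$. When the amplitudes are much larger than $\delta_k$, the
three numbers $|w_{\alpha\beta}A_{\alpha\beta}|$ must be close to the
sides of a triangle.

To derive this, note that covariance under $U(3)_E$ forces the part of
$C$ linear in $\lambda_e$ to be $\lambda_eF(g_\nu)$, with
$F\to V_LFV_L^\dagger$. The matrices $U\mathrm{diag}(\pm1)U^\dagger$
fix $g_\nu$, so they commute with $F$. Thus
$F_{\alpha\beta}=\sum_if_iv_i^{\alpha\beta}$ for some numbers $f_i$.
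Now $\sum w_{\alpha\beta}v_i^{\alpha\beta}=0$. For $i=1,2$ it is a
determinant with two equal columns, and $i=3$ follows by unitarity. So
$F$ satisfies the sum rule exactly.

Let $Z_t$ be $S$ with $y_\alpha$ replaced by $ty_\alpha$. Row $\alpha$
of $C(Z_0)$ vanishes, by the phase symmetry of $e_R^\alpha$. Therefore
\beq
A_{\alpha\beta}=\int_0^1dt\,
\big(DC(Z_t)[E_{\alpha\alpha}]\big)_{\alpha\beta}.
\eeq
Evaluated at $(0,g_\nu)$ in place of $Z_t$, the integrand is
$F_{\alpha\beta}$, and $Z_t$ lies within $|\lambda_e|$ of that point.
Hence $|A_{\alpha\beta}-F_{\alpha\beta}|\le|\lambda_e|$. Since $C$ is
odd in $\lambda_e$, its second derivative in $\lambda_e$ vanishes
there, so for $k\ge3$ the bound improves to $|\lambda_e|^2/2$. This
proves \eqref{sumrule}.

The leading order prediction is the stronger statement
$A_{\alpha\beta}\propto\Delta_{\alpha\beta}$, with
$\Delta=g_\nu^\dagger g_\nu$. Let $\bar g$ be the physical value of
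$|g_\nu|$. Take $y_\tau\ll\bar g\ll1$, with distinct neutrino masses in
fixed ratios. The function $F$ is even and has $k-1$ bounded
derivatives, and its only quadratic covariants are $\Delta$ and
$\mathrm{tr}\,\Delta$. So for $k\ge4$ and $\alpha\ne\beta$,
\beq
A_{\alpha\beta}=b\,\Delta_{\alpha\beta}+O(\bar g^3)+O(y_\tau^2),
\eeq
and the corrections are small compared with $|\Delta|\asymp\bar g^2$.

For $k\le3$ this fails. Take $C(Z)=\bar g^kh(Z/\bar g)$, where $h$ is
$\lambda_ef(g_\nu^\dagger g_\nu)$ times a radial cutoff equal to one on
the ball of radius two, and $f$ is any fixed quadratic polynomial. This
is $k$-natural up to a constant factor. It gives three independent
$f_i$ of size $\bar g^{k-1}\gtrsim|\Delta|$.

\section{MFV and GUT}
In $SU(5)$, with the neutrino Yukawa coupling neglected, the flavor
group is $U(3)_{10}\times U(3)_{\bar5}$\cite{GUT}. We write the
spurions as $Y_u\to V_{10}Y_uV_{10}^T$ and
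$Y_{d,e}\to V_{10}Y_{d,e}V_{\bar5}^\dagger$. The lepton dipole
coefficient $C$ transforms as $Y_e$. We assume that down quarks and
charged leptons are diagonalized by the same rotations. With $Y_u$
diagonal, $Y_d$ and $Y_e$ are then $V$ times diagonal matrices, which
we take to scale as in \eqref{scaling}.

Let $|d\rangle,|s\rangle,|b\rangle$ be the columns of $V$. With the
decaying lepton left handed, the amplitudes for $\mu\to e\gamma$,
$\tau\to e\gamma$ and $\tau\to\mu\gamma$ are $\me dC2$, $\me dC3$ and
$\me sC3$. {\it Their largest values are of order}
\beq
\label{gut}
\lambda^5y_\mu,\qquad\lambda^3y_\tau,\qquad\lambda^2y_\tau
\eeq
{\it if and only if $k\ge2$.} This is the pattern found at leading
order in Refs.~\cite{Grinstein,GUT}, and earlier in supersymmetric
models\cite{BH}. It is attained by $C=Y_uY_u^\dagger Y_e$.

For the upper bound apply \eqref{upper} with $k=2$ to
\beq
\begin{aligned}
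H_1&=U(2)_{10}\times U(3)_{\bar5},\\
H_2&=U(2)_{10}\times U(2)_{\bar5},\\
H_3&=U(1)_{10}\times U(2)_{\bar5},
\end{aligned}
\eeq
where each factor acts on the lightest generations. The scales are
$(r_1,\dots,r_4)\asymp(1,\lambda^3,\lambda^4,\lambda^5)$.

The second column of $C$ is charged under every $H_i$, so it has no
term of degree zero. Its linear terms are the second columns of $FY_d$
and $FY_e$, where $F$ is bounded and commutes with the $10$ factor of
$H_i$. For $i\le2$, $F$ is a combination of $1$ and $\Pi_3$, so
$\me dFs\lesssim\lambda^5$. For $i=3$, $F$ does not mix the first
generation with the others, so $r_3\me dFs\lesssim\lambda^5$. The
remainder is $r_4^2\asymp\lambda^5y_\mu$. This gives the first entry of
\eqref{gut}.

For the third column stop the chain at $H_1$. Again there is no term of
degree zero, and $F$ is a combination of $1$ and $\Pi_3$. Thus
$\me dFb\lesssim\lambda^3$ and $\me sFb\lesssim\lambda^2$, and the
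remainder is $r_2^2\asymp\lambda^3y_\tau$. This gives the other two
entries.

One derivative is not enough. With $\mu$ again a constant equal to the
physical $y_c$, the covariant
\beq
C=(1+Y_uY_u^\dagger/\mu^2)^{-1}\,Y_e\,(1+Y_e^\dagger Y_e/\mu^2)^{-1}
\eeq
is 1-natural up to a constant factor. It gives
$\me dC2\asymp\lambda y_\mu$, a $\mu\to e\gamma$ amplitude larger than
that in \eqref{gut} by $\lambda^{-4}$.

\begin{thebibliography}{99}
\bibitem{INP} G.~Isidori, Y.~Nir and G.~Perez, Ann.\ Rev.\ Nucl.\
Part.\ Sci.\ {\bf 60}, 355 (2010), arXiv:1002.0900, Table~I.
\bibitem{CG} R.~S.~Chivukula and H.~Georgi, Phys.\ Lett.\ B {\bf 188},
99 (1987); L.~J.~Hall and L.~Randall, Phys.\ Rev.\ Lett.\ {\bf 65},
2939 (1990).
\bibitem{DGIS} G.~D'Ambrosio, G.~F.~Giudice, G.~Isidori and A.~Strumia,
Nucl.\ Phys.\ B {\bf 645}, 155 (2002).
\bibitem{Grinstein} B.~Grinstein, {\it Minimal Flavor Violation}, arXiv
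preprint (June 2007).
\bibitem{FM} T.~Feldmann and T.~Mannel, Phys.\ Rev.\ Lett.\ {\bf 100},
171601 (2008).
\bibitem{CNS} G.~Colangelo, E.~Nikolidakis and C.~Smith,
arXiv:0807.0801.
\bibitem{GMFV} A.~L.~Kagan, G.~Perez, T.~Volansky and J.~Zupan, Phys.\
Rev.\ D {\bf 80}, 076002 (2009).
\bibitem{GLMQ1} B.~Grinstein, X.~Lu, L.~Merlo and P.~Qu\'\i lez,
arXiv:2312.13349.
\bibitem{GLMQ2} B.~Grinstein, X.~Lu, C.~Mir\'o and P.~Qu\'\i lez,
arXiv:2412.16285.
\bibitem{BG} R.~Barbieri and G.~F.~Giudice, Nucl.\ Phys.\ B {\bf 306},
63 (1988).
\bibitem{U2} R.~Barbieri, G.~Isidori, J.~Jones-P\'erez, P.~Lodone and
D.~M.~Straub, Eur.\ Phys.\ J.\ C {\bf 71}, 1725 (2011).
\bibitem{MFP} A.~Greljo, A.~Palavri\'c and B.~A.~Stefanek,
arXiv:2512.04159.
\bibitem{AM} S.~Antusch and V.~Maurer, JHEP {\bf 11} (2013) 115.
\bibitem{Bredon} G.~E.~Bredon, {\it Introduction to Compact
Transformation Groups} (Academic Press, 1972), Ch.~VI.
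\bibitem{Ramacher} P.~Ramacher, arXiv:1001.1515.
\bibitem{Kirszbraun} M.~D.~Kirszbraun, Fund.\ Math.\ {\bf 22}, 77
(1934).
\bibitem{GK} F.~Gu\'eritaud and F.~Kassel, arXiv:1307.0250.
\bibitem{CSS} G.~Cavagnari, G.~Savar\'e and G.~E.~Sodini,
arXiv:2305.04678.
\bibitem{FJM} T.~Feldmann, M.~Jung and T.~Mannel, arXiv:0906.1523.
\bibitem{Weyl} H.~Weyl, {\it The Classical Groups} (Princeton
University Press, 1939).
\bibitem{MLFV} V.~Cirigliano, B.~Grinstein, G.~Isidori and M.~B.~Wise,
Nucl.\ Phys.\ B {\bf 728}, 121 (2005).
\bibitem{GUT} B.~Grinstein, V.~Cirigliano, G.~Isidori and M.~B.~Wise,
Nucl.\ Phys.\ B {\bf 763}, 35 (2007).
\bibitem{BH} R.~Barbieri and L.~J.~Hall, Phys.\ Lett.\ B {\bf 338}, 212
(1994).
\end{thebibliography}

\end{document}
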